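\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\ii{{\mathtt{i}}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\GL{\mathrm{GL}}
\def\gr{\mathrm{gr}}
\def\RH{\mathrm{RH}}
\def\diag{\operatorname{diag}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\sL{\mathscr{L}}
\def\sM{\mathscr{M}}
\def\sQ{\mathscr{Q}}
\def\sI{\mathscr{I}}
\def\Ot{\widetilde{\mathscr{O}}}
\def\Am{\mathscr{A}^{\leqslant 0}}
\def\Ap{\mathscr{A}_{\mathrm{per}}}
\newcommand{\pole}[1]{(\!(#1)\!)}
\newcommand{\conv}[1]{(\!\{#1\}\!)}

\title[Riemann--Hilbert correspondence for wild difference modules]
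{A short proof of the Riemann--Hilbert correspondence for wild difference modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shamoto's equivalence between difference modules over the field of convergent Laurent series and wild Stokes-filtered $\Ap$-modules. The only result on difference equations that we quote is the formal decomposition theorem. The analytic solutions come from one contraction argument and explicit formulas for the scalar equation $w(s+1)-w(s)=g(s)$. The proof does not use the quadrant theorem, vanishing theorems for de Rham complexes, or the cohomological classification of either category.
\end{abstract}
\maketitle

\section{Introduction}
This paper gives a simpler proof of the main theorem of Shamoto \cite{Wild}, which describes analytic difference modules at infinity by filtered sheaves on a circle. That theorem extends the mild case \cite{Mild} and is modeled on the theorem of Deligne and Malgrange for meromorphic connections \cite{DMR}. We recall its two sides in \S\ref{IDM} and \S\ref{ISS}. In \S\ref{IRH} we state it and compare the two proofs.

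\subsection{Wild difference modules}\label{IDM}
Let $K=\C\conv{s^{-1}}$ be the field of germs of meromorphic functions at $s=\infty$. In a basis, a difference module over $K$ is a system
\begin{equation}\label{system}
v(s+1)=A(s)v(s),\qquad A\in\GL_r(K).
\end{equation}
Its formal solutions involve factors $e^{\fa}$, where $\fa$ is a finite sum
\begin{equation}\label{exponent}
\fa=\lambda s\log s+cs+\sum_{\mu\in\Q\cap(0,1)}c_\mu s^\mu,
\qquad \lambda\in\Q,\quad c,c_\mu\in\C.
\end{equation}
The module is mild when $\lambda=0$ in all these factors. In the wild case there is no restriction on $\lambda$.

\subsection{Wild Stokes structure}\label{ISS}
A solution of \eqref{system} can be multiplied by any function of $u=\exp(2\pi\ii s)$. The role of the constants is therefore played by a sheaf $\Ap$ of functions of $u$ on the circle of directions at infinity. A wild Stokes-filtered $\Ap$-module is a filtered sheaf that is locally isomorphic to $\bigoplus_j\Ap e^{\fa_j}$, filtered by growth (Proposition \ref{frames}).

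\subsection{Riemann--Hilbert functor}\label{IRH}
Shamoto introduced a sheaf $\sQ$ of holomorphic functions with at most exponential growth on vertical strips. His functor $\RH$ sends a difference module to its sheaf of solutions in $\sQ$, filtered by growth.

\begin{theorem}[\cite{Wild}; Theorem \ref{main} below]
The functor
\[\RH\colon\mathsf{Diffc}\longrightarrow\mathsf{St}^{\rm wild}(\Ap)\]
from difference modules over $K$ to wild Stokes-filtered $\Ap$-modules is well defined and is an equivalence of categories.
\end{theorem}

The proof in \cite{Wild} imports two substantial analytic results. One is the quadrant theorem \cite[Theorem 11.4]{PS}, which comes from the work of Birkhoff--Trjitzinsky \cite{BT} and Immink \cite{Im91}. The other is Immink's estimates for inhomogeneous equations \cite{Im84}. Solutions on adjacent quadrants are then joined by two factorization arguments. Full faithfulness is derived from vanishing theorems, and essential surjectivity from classifications of both sides by non-abelian cohomology.

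We use none of these steps. We show that in every direction \eqref{system} has a fundamental matrix $F\diag(e^{\fa_j})$ over $\sQ$ such that $F$ and $F^{-1}$ have moderate growth (Theorem \ref{existence}). No asymptotic expansion of $F$ is needed. The equivalence then follows by multiplying and gluing such matrices.

To construct $F$, we group the $\fa_j$ into blocks according to $(\lambda,\Re c)$ and apply one elimination lemma three times.
\begin{enumerate}
\item A geometric series removes the entries below the diagonal blocks, on the union of a right and an upper half-plane.
\item That union contains a convex sector crossing both the real and the imaginary direction. There N\"orlund's integral, along a fixed contour, solves the diagonal blocks.
\item A second geometric series removes the entries above the diagonal blocks, on the upper half-plane.
\end{enumerate}
This covers the directions $0<\arg s\leq\pi/2$. In the direction $\arg s=0$, the third step is replaced by a finite recursion. All other directions follow by symmetry.

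The individual tools are classical, and the contribution of this paper is their arrangement. Block reduction and fixed point arguments for difference systems appear in Harris--Sibuya \cite{HS1,HS2}. They are developed with right inverses on weighted spaces by Immink \cite{Im84}, whose method is the closest to ours. The idea of triangularizing first and finishing with contour integrals goes back to Birkhoff \cite{Bi}. The summation integral is N\"orlund's \cite{No}, and integration along paths on which an exponential is controlled is standard for differential equations \cite{Wa}. Proposition \ref{gluing} is a weak form of the Malgrange--Sibuya theorem \cite{Ma,Si}, which we prove by Malgrange's $\bar\partial$-method. For an earlier classification of difference equations by meromorphic invariants, see \cite{Im90}.

\subsection{Outline of the paper}
In \S\ref{Stokes} we recall wild Stokes filtrations and describe them by local frames. In \S\ref{RH} we state two technical results and deduce the correspondence from them. Both results are proved in \S\ref{Proofs}.

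\subsection{Notation}
We write $\ii=\sqrt{-1}$, $s=x+\ii y$ and $u=\exp(2\pi\ii s)$. We put $(\phi f)(s)=f(s+1)$ and $\Delta=\phi-1$. A point of the circle $S^1$ at infinity is labeled by $\theta=\arg s$. An arc is a proper open interval of $S^1$. The identity matrix is written $1$. Difference modules and Stokes-filtered modules have finite rank.

\section{Wild Stokes filtration}\label{Stokes}
\subsection{Definitions}
We recall the definitions of \cite[\S 2.1]{Wild}.

\subsubsection{Index sheaf}
Let $\Ot$ be the sheaf on $S^1$ whose stalk at $\theta$ consists of germs of holomorphic functions on sectors $\{|s|>R,\ |\arg s-\theta|<\varepsilon\}$. A germ is \emph{moderate} if on some such sector it is $O(|s|^N)$ for some $N$. It has \emph{rapid decay} if on some such sector it is $O(|s|^{-N})$ for all $N$. The moderate germs form a subsheaf $\Am$. By the compactness of $S^1$ and the removable singularity theorem,
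\begin{equation}\label{global}
\Am(S^1)=K.
\end{equation}

Let $\sI\subset\Ot$ be the sheaf of local branches of the functions \eqref{exponent}. We write $\fa\leqslant_\theta\fb$ if $e^{\fa-\fb}$ is moderate at $\theta$, and $\fa<_\theta\fb$ if it has rapid decay there. As $s\to\infty$ with bounded argument,
\begin{equation}\label{derivative}
\fa'(s)=\lambda(\log s+1)+c+o(1).
\end{equation}
Hence $e^{\fa(s+t)-\fa(s)}$ is moderate, uniformly for $0\leq t\leq1$. Also $\Im\fa'$ is bounded, so $e^{\pm\fa}=O(e^{M|y|})$ on vertical strips for some $M$.

\subsubsection{Wild Stokes-filtered modules}
The subsheaves of rings $\Ap^{\leqslant0}\subset\Ap$ of $\Ot$ have the stalks
\[
\begin{array}{ll}
\C\{u\}\subset\C\conv{u}&(0<\theta<\pi),\\
\C\{u^{-1}\}\subset\C\conv{u^{-1}}&(-\pi<\theta<0),\\
\C\subset\C[u^{\pm1}]&(\theta=0,\pi).
\end{array}
\]
A \emph{wild pre-Stokes filtration} on an $\Ap$-module $\sL$ assigns an $\Ap^{\leqslant0}$-submodule $\sL_{\leqslant\fa}$ to each local section $\fa$ of $\sI$. The assignment is compatible with restriction, is increasing in $\fa$, and satisfies $u^n\sL_{\leqslant\fa}=\sL_{\leqslant\fa+2\pi\ii ns}$ for $n\in\Z$. On the stalk at $\theta$ put
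\[
\sL_{<\fa}=\sum_{\fb<_\theta\fa}\sL_{\leqslant\fb},\qquad
\gr_\fa\sL=\sL_{\leqslant\fa}/\sL_{<\fa},\qquad
\gr\,\sL=\bigoplus_\fa\gr_\fa\sL .
\]

\begin{definition}\label{defStokes}
A wild pre-Stokes filtration on a locally free $\Ap$-module $\sL$ is a \emph{wild Stokes filtration} if near each point there is an $\Ap$-linear isomorphism
$\eta\colon\Ap\otimes_{\C[u^{\pm1}]}\gr\,\sL\to\sL$
that restricts, for every $\fa$, to a section of the projection $\sL_{\leqslant\fa}\to\gr_\fa\sL$. These objects and the filtration-preserving $\Ap$-linear maps form the category $\mathsf{St}^{\rm wild}(\Ap)$.
\end{definition}

\subsection{Frames}
\subsubsection{Growth of exponentials}
For $\fa\neq0$ define $h_\fa(\theta)=\lambda\cos\theta$ if $\lambda\neq0$. If $\lambda=0$ and $bs^\mu$ is the leading term of $\fa$, define $h_\fa(\theta)=\Re(be^{\ii\mu\theta})$. Then $\Re\fa$ is $h_\fa(\arg s)+o(1)$ times $|s|\log|s|$ or $|s|^\mu$, respectively. The zeros of $h_\fa$ are simple. So for $\fa\ne0$ exactly one of the following holds:
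\begin{equation}\label{dichotomy}
\fa<_\theta0,\qquad\text{or}\qquad 0<_{\theta'}\fa\ \text{ for all $\theta'$ in an arc with endpoint $\theta$.}
\end{equation}
In particular, $\fa\leqslant_\theta0$ means that $\fa=0$ or $\fa<_\theta0$. Moreover, finitely many sections of $\sI$ on an arc are totally ordered at all but finitely many points.

We write a germ $f$ of $\Ap$ at $\theta$ as a finite sum $\sum f_nu^n$ in which each $f_n$ is a unit of $\Ap^{\leqslant0}$. For $\theta=0,\pi$ we use the non-zero terms of the Laurent polynomial $f$. For other $\theta$ we use a single term, or none if $f=0$. We call these $u^n$ the \emph{monomials of $f$ at $\theta$}. Each $f_n$ is a non-zero constant plus a germ of rapid decay.

\begin{lemma}\label{monomial}
The germ $fe^\fa$ is moderate at $\theta$ if and only if $\fa+2\pi\ii ns\leqslant_\theta0$ for every monomial $u^n$ of $f$ at $\theta$. In that case $fe^\fa$ is a constant plus a germ of rapid decay, and the constant vanishes if and only if all these inequalities are strict.
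\end{lemma}
\begin{proof}
The first assertion is clear for $\theta\neq0,\pi$. For $\theta=0,\pi$ it follows from the identity
\[
f_nu^ne^{\fa(s)}=\int_0^1(fe^\fa)(s+t)\,e^{\fa(s)-\fa(s+t)}e^{-2\pi\ii nt}\,dt .
\]
The second assertion follows from \eqref{dichotomy}, since $\fa+2\pi\ii ns=0$ for at most one $n$.
\end{proof}

\subsubsection{Local description of Stokes filtrations}
\begin{definition}
Let $\sL$ carry a wild pre-Stokes filtration. A \emph{frame} on an arc $U$, with \emph{exponents} $\fa_1,\dots,\fa_r\in\sI(U)$, is an $\Ap$-basis $e_1,\dots,e_r$ of $\sL_{|U}$ such that at every point of $U$ and for every $\fa$,
\begin{equation}\label{frame}
\sum_jf_je_j\in\sL_{\leqslant\fa}\iff f_je^{\fa_j-\fa}\text{ is moderate for all }j.
\end{equation}
We associate with a frame the matrix $D=\diag(e^{\fa_1},\dots,e^{\fa_r})$.
\end{definition}

\begin{proposition}\label{frames}
A wild pre-Stokes filtration is a wild Stokes filtration if and only if it has a frame near every point.
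\end{proposition}
\begin{proof}
Suppose that a frame is given. By Lemma \ref{monomial}, the map $\sum f_je_j\mapsto(\lim f_je^{\fa_j-\fa})_j$ on $\sL_{\leqslant\fa}$ has kernel $\sL_{<\fa}$. It shows that the classes of those $u^ne_j$ with $\fa_j+2\pi\ii ns=\fa$ form a $\C$-basis of $\gr_\fa\sL$. So the classes $[e_j]\in\gr_{\fa_j}\sL$ form a $\C[u^{\pm1}]$-basis of $\gr\,\sL$, and we can take $\eta([e_j])=e_j$.

Conversely, suppose that $\eta$ is given near a point. The stalk of $\gr\,\sL$ there has a homogeneous $\C[u^{\pm1}]$-basis, because the powers of $u$ permute the summands freely. Applying $\eta$, we get a basis $e_j\in\sL_{\leqslant\fa_j}$ of $\sL$ on an arc $U$ around the point. Since $\eta([e_j])=e_j$, the classes $[e_j]$ are independent over $\C[u^{\pm1}]$ at every point of $U$. The implication $\Leftarrow$ in \eqref{frame} follows from Lemma \ref{monomial} and the axioms of a pre-Stokes filtration.

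Suppose that $\Rightarrow$ fails at $\theta$ for $v=\sum f_je_j\in\sL_{\leqslant\fa}$. At a nearby point $\theta'\neq0,\pi$, each non-zero $f_j$ has a single monomial $u^{n_j}$, which dominates its monomials at $\theta$. Put $\fb_j=\fa_j+2\pi\ii n_js$. By Lemma \ref{monomial} and \eqref{dichotomy}, we can choose $\theta'$ so that the $\fb_j$ are totally ordered at $\theta'$ and their maximum $\fb$ satisfies $\fa<_{\theta'}\fb$. Then $v\in\sL_{<\fb}$ at $\theta'$. But the class of $v$ in $\gr_\fb\sL$ is a non-trivial linear combination of the $u^{n_j}[e_j]$ with $\fb_j=\fb$. This contradicts their independence.
\end{proof}

\begin{lemma}\label{matrix}
Let $P$ be the matrix of a filtration-preserving $\Ap$-linear map $\sL\to\sL'$ with respect to frames with associated matrices $D$ and $D'$. Then $D'PD^{-1}$ is a locally constant matrix plus a matrix of rapid decay.
\end{lemma}
\begin{proof}
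The image $\sum_iP_{ij}e_i'$ of $e_j$ lies in $\sL'_{\leqslant\fa_j}$. By \eqref{frame}, the entries of $D'PD^{-1}$ are moderate. Now apply Lemma \ref{monomial}.
\end{proof}

\section{Riemann--Hilbert correspondence}\label{RH}
\subsection{Review of difference modules}
An object of $\mathsf{Diffc}$ is a finite-dimensional $K$-vector space $\sM$ with a $\phi$-semilinear bijection $\psi$. In a basis we write $\psi=A^{-1}\phi$ with $A\in\GL_r(K)$, so that the equation $\psi v=v$ is \eqref{system}. A morphism from the module given by $A$ to the module given by $A'$ is a matrix $B$ over $K$ with $(\phi B)A=A'B$.

The following algebraic theorem is the one result that we quote.

\begin{theorem}[Formal decomposition; \cite{Tu,Pr}, see also \cite{PS}]\label{formal}
Let $A\in\GL_r(K)$. There are an integer $p\geq1$, a matrix $\widehat F\in\GL_r(\C\pole{s^{-1/p}})$, functions $\fa_1,\dots,\fa_r$ of the form \eqref{exponent} with all $\lambda,\mu\in p^{-1}\Z$, and a constant matrix $L$ commuting with $D=\diag(e^{\fa_j})$, such that
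\[
(\phi\widehat F)^{-1}A\widehat F=(\phi D)D^{-1}(1+s^{-1})^L .
\]
The right side belongs to $\GL_r(\C\conv{s^{-1/p}})$.
\end{theorem}

\subsection{The sheaf $\sQ$}
We describe the subsheaf $\sQ\subset\Ot$ of \cite[\S 3.2]{Wild} by its stalks. Put
\[
\Pi_\theta(R)=\begin{cases}
\{y>R\}&(0<\theta<\pi),\\
\{y<-R\}&(-\pi<\theta<0),\\
\{|y|>R\}\cup\{x>R\}&(\theta=0),\\
\{|y|>R\}\cup\{x<-R\}&(\theta=\pi).
\end{cases}
\]
A germ $f$ lies in $\sQ_\theta$ if it extends holomorphically to some $\Pi_\theta(R)$ and there is a constant $M$ such that, for every bounded interval $I$,
\begin{equation}\label{exptype}
f(s)=O(e^{M|y|})\qquad(s\in\Pi_\theta(R),\ x\in I,\ |y|\to\infty).
\end{equation}
Since $|u|=e^{-2\pi y}$, this is the condition called moderate growth in $u^{\pm1}$ in \cite{Wild}.

The sheaf $\sQ$ is a $\phi$-stable sheaf of $K$-algebras. A periodic holomorphic function on $\Pi_\theta(R)$ is a holomorphic function of $u$ on a punctured neighborhood of $0$, on a punctured neighborhood of $\infty$, or on $\C^*$. Condition \eqref{exptype} says that it is meromorphic at the punctures. Thus
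\begin{equation}\label{periodic}
\ker(\Delta\colon\sQ\to\sQ)=\Ap .
\end{equation}

\begin{lemma}\label{continuation}
Let $Y\in\GL_r(\Ot_\theta)$ satisfy $\phi Y=AY$ with $A\in\GL_r(K)$. Then $Y^{\pm1}$ extend holomorphically to some $\Pi_\theta(R)$. If they satisfy \eqref{exptype} for one closed interval $I$ of length $1$, then $Y\in\GL_r(\sQ_\theta)$.
\end{lemma}
\begin{proof}
Represent $Y^{\pm1}$ on a translate of a narrow convex cone around the direction $\theta$. For $\theta=0,\pi$, every horizontal line meets this set in a half-line. For other $\theta$ and large $R$, every horizontal line in $\Pi_\theta(R)$ meets it in an interval of length greater than $1$. So the equation $\phi Y=AY$ continues $Y^{\pm1}$ to $\Pi_\theta(R)$ for large $R$. A bounded number of shifts multiplies $Y^{\pm1}$ by a matrix of polynomial growth. Hence \eqref{exptype} for the given $I$ implies \eqref{exptype} for all $I$, with $M+1$ in place of $M$.
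\end{proof}

\subsection{Two technical results}\label{technical}
\begin{definition}
An \emph{adapted fundamental matrix} of \eqref{system} on an arc $U$ is a matrix $Y\in\GL_r(\sQ(U))$ such that $\phi Y=AY$ and
\[
Y=FD,\qquad F\in\GL_r(\Am(U)),\quad D=\diag(e^{\fa_1},\dots,e^{\fa_r}),\quad \fa_j\in\sI(U).
\]
\end{definition}

\begin{theorem}[Existence]\label{existence}
Every system \eqref{system} has an adapted fundamental matrix near every point of $S^1$.
\end{theorem}

\begin{proposition}[Gluing]\label{gluing}
Let $(U_k)$ be a finite cover of $S^1$ by arcs, and let $g_{kl}\in\GL_r(\Am(U_k\cap U_l))$ satisfy $g_{kl}g_{lm}=g_{km}$. Assume that each $g_{kl}$ is a locally constant matrix plus a matrix of rapid decay. Then, after shrinking the cover, there are $F_k\in\GL_r(\Am(U_k))$ with $F_kg_{kl}=F_l$.
\end{proposition}

The proofs are in \S\ref{proofexistence} and \S\ref{proofgluing}.

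\subsection{The Riemann--Hilbert functor}
As in \cite[\S 3.4]{Wild}, $\RH(\sM)$ is the kernel of $\phi\otimes\psi-1$ on $\sQ\otimes_K\sM$, with the filtration induced by the subsheaves $\sQ\cap e^\fa\Am$. In a basis,
\[
\RH(\sM)=\{v\in\sQ^r\mid\phi v=Av\},\qquad
\RH(\sM)_{\leqslant\fa}=\{v\in\RH(\sM)\mid e^{-\fa}v\text{ is moderate}\}.
\]
This is an $\Ap$-module with a wild pre-Stokes filtration, and it is functorial in $\sM$.

\begin{lemma}\label{columns}
The columns of an adapted fundamental matrix $Y=FD$ form a frame of $\RH(\sM)$ with associated matrix $D$.
\end{lemma}
\begin{proof}
A germ $v\in\sQ_\theta^r$ is a solution if and only if $f=Y^{-1}v\in\sQ_\theta^r$ is periodic. By \eqref{periodic}, the columns of $Y$ form an $\Ap$-basis. Since $F^{\pm1}$ are moderate, $e^{-\fa}v=Fe^{-\fa}Df$ is moderate if and only if $e^{-\fa}Df$ is. This is \eqref{frame}.
\end{proof}

\begin{theorem}\label{main}
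The functor $\RH$ takes values in $\mathsf{St}^{\rm wild}(\Ap)$, and
$\RH\colon\mathsf{Diffc}\to\mathsf{St}^{\rm wild}(\Ap)$ is an equivalence of categories.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{existence}, Lemma \ref{columns} and Proposition \ref{frames}.

\emph{Full faithfulness.} Let $\xi\colon\RH(\sM)\to\RH(\sM')$ be a morphism. Near any point take adapted fundamental matrices $Y=FD$ and $Y'=F'D'$, and let $P$ be the matrix of $\xi$ in these frames. There is exactly one matrix $B$ over $\Ot$ with $Bv=\xi(v)$ for all local sections $v$, namely
\[
B=Y'PY^{-1}=F'\,(D'PD^{-1})\,F^{-1}.
\]
By uniqueness these local matrices glue, and by Lemma \ref{matrix} they are moderate. By \eqref{global}, $B$ has entries in $K$. Since $P$ is periodic, $(\phi B)A=A'B$. So $B$ is the unique morphism $\sM\to\sM'$ that induces $\xi$.

\emph{Essential surjectivity.} Let $\sL$ be a wild Stokes-filtered module. Cover $S^1$ by finitely many arcs $U_k$ carrying frames $e^{(k)}$, written as rows, with associated matrices $D_k$. On overlaps write $e^{(l)}=e^{(k)}P_{kl}$. By Lemma \ref{matrix} for the identity map, Proposition \ref{gluing} applies to $g_{kl}=D_kP_{kl}D_l^{-1}$. With the resulting $F_k$, the matrices $Y_k=F_kD_k$ satisfy
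\begin{equation}\label{transition}
Y_l=Y_kP_{kl}.
\end{equation}
Since $P_{kl}$ is periodic, the matrix
\[
A=(\phi Y_k)Y_k^{-1}=(\phi F_k)\,(\phi D_k)D_k^{-1}\,F_k^{-1}
\]
does not depend on $k$. It is moderate with moderate inverse, so $A\in\GL_r(K)$ by \eqref{global}. Let $\sM$ be the corresponding difference module.

We check that $Y_k\in\GL_r(\sQ_\theta)$ for all $\theta\in U_k$. A sector around $\pi/2$ contains a vertical half-strip of width $1$, on which $Y_k^{\pm1}=O(e^{M|y|})$. So Lemma \ref{continuation} settles the case $\theta=\pi/2$. The continuation $Y_+$ of this germ to an upper half-plane is a section of $\GL_r(\sQ)$ over $(0,\pi)$. For any $\theta\in(0,\pi)$, apply \eqref{transition} and the identity theorem along a chain of arcs from $\pi/2$ to $\theta$. This gives $Y_k\in Y_+\GL_r(\C\conv{u})$ at $\theta$, which settles the upper half-circle. The lower half-circle is treated in the same way. For $\theta=0,\pi$, Lemma \ref{continuation} extends $Y_k^{\pm1}$ to $\Pi_\theta(R)$. Condition \eqref{exptype} as $y\to\pm\infty$ is then the condition just verified at the points on either side of $\theta$.

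Thus each $Y_k$ is adapted. By Lemma \ref{columns} and \eqref{transition}, the maps $e^{(k)}\mapsto Y_k$ glue to a filtered isomorphism $\sL\simeq\RH(\sM)$.
\end{proof}

\begin{example}
Take $A=s$, the example treated in \cite{Wild}. By Stirling's formula, $\Gamma(s)$ is adapted on $(-\pi,\pi)$ with exponent $s\log s-s$. The function $(1-u)\Gamma(s)=-2\pi\ii e^{\pi\ii s}/\Gamma(1-s)$ is adapted on $(0,2\pi)$. The transition matrix in \eqref{transition} is $1-u$ on both components of the overlap.
\end{example}

\section{Proof of the technical results}\label{Proofs}
\subsection{The scalar inhomogeneous equation}\label{scalar}
\subsubsection{Exponents and domains}
We use the principal branch of $\log s$. For $\fa$ as in \eqref{exponent}, put $\nu(\fa)=(\lambda,\Re c)$, and order $\R^2$ lexicographically. We call $\fa$ \emph{decreasing}, \emph{neutral} or \emph{increasing} according as $\nu(\fa)$ is negative, zero or positive. By \eqref{derivative}, there is $\kappa>0$ such that for large $|s|$,
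\begin{equation}\label{gap}
\Re\fa'\leq-\kappa\ \text{ if $\fa$ is decreasing},\qquad
\Re\fa'\geq\kappa\ \text{ if $\fa$ is increasing}.
\end{equation}

Fix $\fa_1,\dots,\fa_r$ and put $\fa_{ij}=\fa_j-\fa_i$. Choose $\alpha\in(-\pi/4,0)$ and $\beta\in(\pi/2,3\pi/4)$ so that
\begin{equation}\label{generic}
\Re(be^{\ii\mu\alpha})\neq0\quad\text{and}\quad\Re(be^{\ii\mu\beta})\neq0
\end{equation}
for every non-zero term $bs^\mu$ with $\mu<1$ of every $\fa_{ij}$. This excludes only finitely many values. For $R\geq1$ put
\[
H=\{y>R\},\qquad \Omega=H\cup\{x>R\},\qquad S=\{\alpha<\arg(s-2R)<\beta\}.
\]
All three domains are stable under $s\mapsto s+1$. The sector $S$ is convex and contained in $\Omega$, and $\alpha<\arg s<\beta$ on its closure.

\subsubsection{Sum operators}
Let $\Sigma$ be one of these domains, and put $\|w\|_\fa=\sup_\Sigma|e^{-\fa}w|$. A \emph{sum operator for $\fa$ on $\Sigma$ with bound $C$} is a linear map $T$ that assigns to each holomorphic $g$ on $\Sigma$ with $\|s^2g\|_\fa<\infty$ a holomorphic $Tg$ on $\Sigma$ such that
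\[
\Delta Tg=g,\qquad\|Tg\|_\fa\leq C\|s^2g\|_\fa .
\]

\begin{lemma}\label{sums}
There is $C\geq1$ such that, for all large $R$, each $\fa=\fa_{ij}$ has a sum operator with bound $C$
\begin{enumerate}
\item on $\Omega$, if $\fa$ is decreasing;
\item on $H$, if $\fa$ is increasing;
\item on $S$, if $\fa$ is neutral.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) take $Tg(s)=-\sum_{n\geq0}g(s+n)$, and in case (2) take $Tg(s)=\sum_{n\geq1}g(s-n)$. By \eqref{gap}, both have the bound $(1-e^{-\kappa})^{-1}$.

Now let $\fa$ be neutral, so that $\lambda=0$ and $c\in\ii\R$. Multiplication by $u^n$ commutes with $\Delta$ and replaces $\fa$ by $\fa+2\pi\ii ns$. We may therefore assume $|c|\leq\pi$.

\emph{Step 1: a primitive.} We construct $G$ on $S$, depending linearly on $g$, with
\begin{equation}\label{primitive}
G'=g,\qquad\|G\|_\fa\leq2\pi\|s^2g\|_\fa .
\end{equation}
On $S$ we have $|s|^{-2}\leq2/(1+|s|^2)$, so the integral of $|s|^{-2}$ over any segment or ray in $S$ is at most $2\pi$. It therefore suffices to establish one of the following.
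\begin{itemize}
\item[(a)] There is $\tau\in[\alpha,\beta]$ with $\Re(e^{\ii\tau}\fa')\leq0$ on $S$. In this case take $G(s)=-e^{\ii\tau}\int_0^\infty g(s+te^{\ii\tau})\,dt$.
\item[(b)] There is $s_0\in\overline S$ such that $\Re\fa\leq\Re\fa(s)$ on the segment $[s_0,s]$ for all $s\in S$. In this case take $G(s)=\int_{s_0}^sg$. This is a primitive because $S$ is convex and $g$ is bounded near $s_0$.
\end{itemize}
If $\fa=0$, then (a) holds. Otherwise let $bs^\mu$, with $0<\mu\leq1$, be the leading term of $\fa$, so that $h_\fa(\theta)=\Re(be^{\ii\mu\theta})$.

Suppose first that $h_\fa(\theta_0)<0$ for some $\theta_0\in[\alpha,\beta]$. This always happens when $\mu=1$, because $b$ is then imaginary. Write $-be^{\ii\mu\theta_0}=|b|e^{\ii\sigma}$ with $|\sigma|<\pi/2$, and put
\[
\tau=\mu\theta_0+(1-\mu)\Bigl(\frac{\alpha+\beta}2-\frac{\beta-\alpha}{\pi}\,\sigma\Bigr)\in[\alpha,\beta],
\qquad q=(1-\mu)\frac{\beta-\alpha}\pi\in[0,1).
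\]
For $s\in S$, the number $-e^{\ii\tau}bs^{\mu-1}$ has argument
\[
(1-q)\sigma+(1-\mu)\Bigl(\frac{\alpha+\beta}2-\arg s\Bigr),
\]
whose absolute value is at most $(1-q)|\sigma|+q\pi/2<\pi/2$. Since $\fa'=\mu bs^{\mu-1}(1+o(1))$, (a) holds for large $R$.

In the remaining case $\mu<1$ and $h_\fa\geq0$ on $[\alpha,\beta]$. The zeros of $h_\fa$ are simple, so \eqref{generic} gives $h_\fa>0$ on $[\alpha,\beta]$. Hence $\Re\fa\to+\infty$ in $\overline S$, and $\Re\fa$ attains its minimum at some $s_0\in\overline S$. For large $R$,
\[
\frac{\fa''}{(\fa')^2}=\frac{\mu-1}{\mu bs^\mu}\,(1+o(1))
\]
has negative real part on $S$. Consider $\Re\fa$ along a line with unit direction $\omega$. At a critical point in $S$ we have $\omega\fa'=\ii t$ with $t\in\R\setminus\{0\}$, and the second derivative is
\[
\Re(\omega^2\fa'')=-t^2\Re\bigl(\fa''/(\fa')^2\bigr)>0 .
\]
So $\Re\fa$ has no interior maximum on $[s_0,s]$, and (b) holds.

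\emph{Step 2: N\"orlund's integral.} Let $\gamma$ be the path that comes from infinity to $1/2$ along $1/2+e^{\ii\alpha}\R_{\geq0}$ and then follows $1/2+\ii\R_{\geq0}$. Put
\[
Tg(s)=-g(s)+\frac1{2\pi\ii}\int_\gamma G(s+\zeta)\,\frac{\pi^2}{\sin^2\pi\zeta}\,d\zeta .
\]
Let $s\in S$ and $\zeta\in\gamma+[0,1]$. Then $s+\zeta\in S$ and $|\zeta|\leq2+|\Im\zeta|/|\sin\alpha|$. For large $R$ we have $|\fa'-c|\leq|\sin\alpha|$ on $S$, and therefore
\[
\Re\bigl(\fa(s+\zeta)-\fa(s)\bigr)\leq(\pi+1)|\Im\zeta|+2 .
\]
Away from the integers, $|\sin\pi\zeta|^{-2}=O(e^{-2\pi|\Im\zeta|})$. Since $\pi+1<2\pi$, \eqref{primitive} shows that $Tg$ is holomorphic and that $\|Tg\|_\fa\leq C\|s^2g\|_\fa$ with $C$ independent of $R$.

Replacing $s$ by $s+1$ in the integral amounts to replacing $\gamma$ by $\gamma+1$. The same estimate justifies the residue theorem between these two paths. The only pole there is $\zeta=1$, with residue $G'(s+1)=\phi g$. Hence $\Delta Tg=-\Delta g+\phi g=g$.
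\end{proof}

\subsubsection{Increasing exponents on a right half-plane}
For the direction $\theta=0$ we need one more scalar statement, in which no uniform bound is required. Let $\mathcal R$ be the set of functions $f$ that are holomorphic on some right half-plane and satisfy there
\begin{equation}\label{ringR}
f(s)=O(1+e^{M|y|-\delta x})\qquad\text{for some }M,\delta>0 .
\end{equation}
We identify functions that agree for large $x$. Since $M$ may be increased and $\delta$ decreased, $\mathcal R$ is a ring. Its elements are bounded on a sector around $\theta=0$ and are $O(e^{M|y|})$ on vertical strips.

\begin{lemma}\label{right}
Let $\fa$ be increasing. For each $g\in e^\fa\mathcal R$ there is $w\in e^\fa\mathcal R$ with $\Delta w=g$.
\end{lemma}
\begin{proof}
Choose $x_0$ so large that, for $x>x_0-1$, \eqref{gap} holds and $e^{-\fa}g$ satisfies \eqref{ringR} with $\delta<\kappa$. The periodic function $\chi(s)=\cos^{2n}\pi(s-x_0)$ has absolute value comparable to $e^{2\pi n|y|}$ on the strip $|x-x_0|\leq1/4$. Fix $n$ so large that $g/\chi$ decays exponentially at both ends of this strip. For $x_0-1/4<x<x_0+5/4$ put
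\[
w(s)=\chi(s)\int_{t-\ii\infty}^{t+\ii\infty}\frac{g(\zeta)}{\chi(\zeta)}\,\frac{d\zeta}{e^{2\pi\ii(\zeta-s)}-1},
\qquad |t-x_0|\leq\tfrac14,\quad x-1<t<x .
\]
By Cauchy's theorem this does not depend on $t$. For $|x-x_0|<1/4$, the formulas for $w(s+1)$ and $w(s)$ have the same integrand, and their lines pass to the right and to the left of $\zeta=s$. The residue at that point gives $\Delta w=g$. This equation continues $w$ to all $x>x_0-1/4$.

For $x_0\leq x\leq x_0+1$ we can choose $t$ with $1/4\leq x-t\leq3/4$. The kernel is then bounded by $1$, so $w=O(e^{2\pi n|y|})$. Hence $e^{-\fa}w=O(e^{M'|y|})$ on this strip for some $M'$. For general $x\geq x_0$ let $m=\lfloor x-x_0\rfloor$. From $w(s)=w(s-m)+\sum_{k=1}^mg(s-k)$ and \eqref{gap} we get
\[
e^{-\fa(s)}w(s)=O\Bigl(e^{M'|y|-\kappa m}+\sum_{k=1}^me^{-\kappa k}\bigl(1+e^{M|y|-\delta x+\delta k}\bigr)\Bigr).
\]
Since $\delta<\kappa$, this is a bound of the form \eqref{ringR}.
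\end{proof}

\subsection{Elimination of matrix entries}
Let $\Sigma$ be $\Omega$, $H$ or $S$, and put $D=\diag(e^{\fa_j})$. For a holomorphic $r\times r$ matrix $X$ on $\Sigma$ put
\[
\|X\|=\max_i\sum_j\|X_{ij}\|_{\fa_{ij}} .
\]
The norm is finite exactly when $DXD^{-1}$ is bounded, and such matrices form a Banach algebra. We say that $1+X$ \emph{transforms $E$ into $\widetilde E$} if
\begin{equation}\label{transform}
(1+E)(1+X)=(1+\phi X)(1+\widetilde E).
\end{equation}
In that case, left multiplication by $1+X$ takes solutions of $\phi W=(1+\widetilde E)W$ to solutions of $\phi W=(1+E)W$.

\begin{lemma}\label{elimination}
Let $J$ be a set of positions $(i,j)$ for each of which $\fa_{ij}$ has a sum operator on $\Sigma$ with bound $C\geq1$. Suppose that $\varepsilon=\|s^2E\|\leq1/(20C)$. Then there are $X$, vanishing outside $J$, and $\widetilde E$, vanishing on $J$, such that $1+X$ transforms $E$ into $\widetilde E$ and
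\[
\|X\|\leq1/10,\qquad\|s^2\widetilde E\|\leq2\varepsilon .
\]
\end{lemma}
\begin{proof}
For a matrix $V$, let $V_J$ be its part in the positions $J$, and let $TV_J$ be obtained by applying the sum operators entry by entry. Then $\|TV_J\|\leq C\|s^2V\|$ and $\|V_J\|\leq\|s^2V\|$. We look for $X=TV_J$ and $\widetilde E=V-V_J$. Since $\phi X=X+V_J$, equation \eqref{transform} becomes
\[
V=E+E\,TV_J-(TV_J+V_J)(V-V_J).
\]
Use the complete norm $\|s^2V\|$. On the ball of radius $2\varepsilon$, the right side has norm at most $\varepsilon+(6C+4)\varepsilon^2\leq2\varepsilon$, and Lipschitz constant at most $(5C+4)\varepsilon<1/2$. So it has a fixed point in this ball, and $\|X\|\leq2C\varepsilon\leq1/10$.
\end{proof}

\subsection{Existence of adapted fundamental matrices}\label{proofexistence}
We prove Theorem \ref{existence}. It suffices to construct a germ of an adapted matrix at a given point $\theta$.

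\subsubsection{Reduction}
Suppose that $Y$ is adapted for $A$ at $\theta$. Then $\overline{Y(\bar s)}$ is adapted for $\overline{A(\bar s)}$ at $-\theta$, and $Y(-s)$ is adapted for $A(-s-1)^{-1}$ at $\theta+\pi$. Indeed, both substitutions preserve $\sQ$, $\Am$ and $\sI$. Both act as involutions on the set of systems, so we may assume $0\leq\theta\leq\pi/2$.

Take $\widehat F$, $D$ and $L$ from Theorem \ref{formal}. Number the exponents so that $\nu(\fa_1)\leq\dots\leq\nu(\fa_r)$, and group the indices with equal $\nu$ into blocks. Then $\fa_{ij}$ is decreasing below the diagonal blocks, neutral in them, and increasing above them.

Let $F_*$ be a truncation of $\widehat F$ of sufficiently high order. It is invertible over $\C\conv{s^{-1/p}}$, and
\[
(\phi F_*)^{-1}AF_*=(\phi D)D^{-1}(1+s^{-1})^L(1+E_*),
\]
where $E_*$ is convergent and vanishes at infinity to as high an order as we wish. Choose the truncation so that $s^{-L}E_*s^L=O(|s|^{-3})$, and put $\Phi=F_*s^L$. For large $R$, the matrices $\Phi^{\pm1}$ are holomorphic and of polynomial growth on $\Omega$. The substitution
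\begin{equation}\label{substitution}
Y=\Phi DW=FD,\qquad F=\Phi\cdot DWD^{-1},
\end{equation}
turns $\phi Y=AY$ into
\begin{equation}\label{reduced}
\phi W=(1+E)W,\qquad E=D^{-1}s^{-L}E_*s^LD .
\end{equation}
On $\Omega$ we have $\|s^2E\|=O(1/R)$. Fix $R$ so large that Lemma \ref{sums} applies and $\|s^2E\|\leq1/(40C)$.

\subsubsection{The lower and the diagonal blocks}
Apply Lemma \ref{elimination} to $E$ on $\Omega$, with $J$ the positions below the diagonal blocks. We obtain $1+X_1$ transforming $E$ into a block upper triangular matrix $E_1$ with $\|s^2E_1\|\leq1/(20C)$. Let $E_0$ be the block diagonal part of $E_1$.

Apply Lemma \ref{elimination} to $E_0$ on $S$, with $J$ the positions in the diagonal blocks, and call the resulting matrix $X_0$. By \eqref{transform}, the transform of $E_0$ is block diagonal. It also vanishes on $J$, so it is zero. Thus $W_0=1+X_0$ is block diagonal and satisfies
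\begin{equation}\label{diagonal}
\phi W_0=(1+E_0)W_0,\qquad\|W_0^{\pm1}\|<\infty\qquad\text{on }S .
\end{equation}

\subsubsection{The case $0<\theta\leq\pi/2$}
Apply Lemma \ref{elimination} to $E_1$ on $H$, with $J$ the positions above the diagonal blocks, and call the resulting matrix $X_2$. By \eqref{transform}, the transform of $E_1$ is block upper triangular with the same diagonal blocks as $E_1$. It vanishes on $J$, so it equals $E_0$. Hence
\[
W=(1+X_1)(1+X_2)W_0
\]
solves \eqref{reduced} on $H\cap S$, and $DW^{\pm1}D^{-1}$ are bounded there. So in \eqref{substitution} the matrices $F^{\pm1}$ have polynomial growth on $H\cap S$. This convex set contains a sector around $\theta$. It also contains a vertical half-strip of width $1$, on which $Y^{\pm1}=O(e^{M|y|})$ for some $M$. By Lemma \ref{continuation}, $Y$ is adapted at $\theta$.

\subsubsection{The case $\theta=0$}
Let $\mathcal B$ be the ring of matrices $X$ with $X_{ij}\in e^{\fa_{ij}}\mathcal R$ for all $i,j$. It contains every matrix of finite norm on $\Omega$.

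We first show that $W_0^{\pm1}\in\mathcal B$. Since $E_0$ is defined on $\Omega$, equation \eqref{diagonal} continues $W_0^{\pm1}$ to the half-plane $x>2R$. With $F_0=DW_0D^{-1}$ and $\Lambda=(\phi D)D^{-1}$, the equation reads
\[
F_0=D(1+E_0)^{-1}D^{-1}\cdot\Lambda^{-1}(\phi F_0)\Lambda .
\]
The first factor and its inverse are bounded. Conjugation by $\Lambda$ multiplies the $(i,j)$ entry by $e^{\Delta\fa_{ij}}$, which is bounded in the diagonal blocks by \eqref{derivative}. So there is $\delta>0$ with $|F_0^{\pm1}(s)|\leq e^\delta|F_0^{\pm1}(s+1)|$ for $x>2R$. For such $s$ we have $s+m\in S$ for some integer
\[
0\leq m\leq1+\max\{0,\ |y|\cot|\alpha|-x+2R\}.
\]
As $F_0^{\pm1}$ are bounded on $S$, their entries satisfy \eqref{ringR}. Thus $W_0^{\pm1}\in\mathcal B$.

It follows that the matrix
\[
V=W_0^{-1}(1+E_0)^{-1}(E_1-E_0)W_0
\]
lies in $\mathcal B$. It is strictly block upper triangular. Put $N_0=1$, and use Lemma \ref{right} to solve $\Delta N_k=VN_{k-1}$ in $\mathcal B$ for $k=1,2,\dots$, entry by entry, taking the solution $0$ for zero entries. This is possible because the non-zero blocks of $VN_{k-1}$, and hence of $N_k$, lie at least $k$ steps above the diagonal, where $\fa_{ij}$ is increasing. For the same reason $N_k=0$ for $k\geq r$.

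The sum $W_1=\sum_kN_k$ is unipotent, hence a unit of $\mathcal B$, and it satisfies $\phi W_1=(1+V)W_1$. Together with \eqref{diagonal}, this gives $\phi(W_0W_1)=(1+E_1)W_0W_1$. So
\[
W=(1+X_1)W_0W_1
\]
is a unit of $\mathcal B$ that solves \eqref{reduced}. In \eqref{substitution}, the matrices $F^{\pm1}$ are therefore moderate at $\theta=0$, and $Y^{\pm1}=O(e^{M|y|})$ on a full vertical strip of width $1$ for some $M$. By Lemma \ref{continuation}, $Y$ is adapted at $0$. This proves Theorem \ref{existence}.\qed

\subsection{Gluing}\label{proofgluing}
We prove Proposition \ref{gluing}. The locally constant parts $t_{kl}$ of the $g_{kl}$ form a cocycle, which defines a local system on $S^1$. Write its monodromy as $e^{2\pi\ii L}$. The local system is then isomorphic to the one spanned by the columns of $s^L$. So there are matrices $\Theta_k$ on $U_k$, each a branch of $s^L$ times an invertible constant matrix, with $\Theta_kt_{kl}=\Theta_l$. The cocycle $h_{kl}=\Theta_kg_{kl}\Theta_l^{-1}$ differs from $1$ by matrices of rapid decay.

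Put $z=1/s$. After shrinking the cover, we may assume that the $h_{kl}$ are defined, form a cocycle, and satisfy $h_{kl}-1=O(|z|)$ on the corresponding sectors of a disc $|z|<\varepsilon$. Take a smooth partition of unity $\rho_k(\arg s)$ subordinate to the cover. On the sector over $U_l$ put
\[
\Psi_l=\sum_k\rho_kh_{kl}=1+\sum_k\rho_k(h_{kl}-1).
\]
Then $\Psi_kh_{kl}=\Psi_l$ and $\Psi_l=1+O(|z|)$. The derivative $\partial_{\bar z}\Psi_l$ is bounded, because $\partial_{\bar z}\rho_k=O(1/|z|)$. Since the $h_{kl}$ are holomorphic, the matrix $\Xi=(\partial_{\bar z}\Psi_l)\Psi_l^{-1}$ does not depend on $l$. For small $\varepsilon$ it is bounded on the punctured disc.

Consider the equation
\[
Z(z)=1-\frac1\pi\iint_{|\zeta|<\varepsilon}\frac{Z(\zeta)\,\Xi(\zeta)}{z-\zeta}\,d\Re\zeta\,d\Im\zeta .
\]
The integral operator has norm $O(\varepsilon)$ on bounded continuous matrices on the disc. For small $\varepsilon$ there is thus a solution with $|Z-1|\leq1/2$. It satisfies $\partial_{\bar z}Z=-Z\Xi$ as a distribution, so $\partial_{\bar z}(Z\Psi_k)=0$. Hence $Z\Psi_k$ is holomorphic and bounded, with bounded inverse. The matrices $F_k=Z\Psi_k\Theta_k$ lie in $\GL_r(\Am(U_k))$ and satisfy
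\[
F_kg_{kl}=Z\Psi_kh_{kl}\Theta_l=F_l .
\]
This proves Proposition \ref{gluing} and completes the proof of Theorem \ref{main}.\qed

\end{document}
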